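\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\DAR}{\mathrm{DAR}}
\newcommand{\Er}{\mathrm{Er}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}[1]{\mathbf{1}\{#1\}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{A Short Proof of the Mixing Transitions\\ for Dynamic Alternative Routing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take $n$ links with $K$ circuits each. Calls end at rate $1$ and, while a proportion $f$ of the links is full, each of the other links receives calls at rate $\alpha K(1+2f(1-f))$. Olesker-Taylor proved that, for large $K$, this model of dynamic alternative routing mixes in time logarithmic in $n$ if $\alpha<\alpha_c$ or $\alpha>1$, and in time exponential in $n$ if $\alpha_c<\alpha<1$. Here $\alpha_c=\frac13(5\sqrt{10}-13)$.

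We give a short, self-contained proof. Fast mixing comes from one observation: in a suitable metric, two coupled systems approach each other as soon as \emph{one} of them is in a typical state. No burn-in or path coupling is needed. The proof also covers $\alpha=1$ and allows any constant greater than $1$ in front of $\log n$. It extends to retries and to trunk reservation.
\end{abstract}

\begin{quote}\small
\emph{Keywords:} loss network, mixing time, metastability, coupling with the stationary distribution

\emph{MSC 2020 subject classifications:} 60J27, 60K25, 90B15
\end{quote}

\section{Introduction to Model, Results and Outline}

\subsection{Introduction to Model}

Under dynamic alternative routing, a call that finds its own link full tries a random two-link detour. A diverted call occupies two circuits, so congestion can sustain itself. We study the following mean-field version, due to Kelly and analysed by Olesker-Taylor \cite{OT22}.

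\begin{quote}
The state is $x\in\Omega:=\{0,\dots,K\}^n$, where $x_j$ is the load on link $j$. Let $\varphi_x$ be the proportion of links that are full, that is, have load $K$. Link $j$ loses a call at rate $x_j$. If it is not full, it gains a call at rate $K\beta(\varphi_x)$, where
\[
\beta(f):=\alpha\bigl(1+2f(1-f)\bigr).
\]
\end{quote}

The parameter $\alpha>0$ is the traffic intensity. We call this irreducible chain $\DAR_n(\alpha,K)$, write $\Pi$ for its invariant law, and set
\[
\tmix(\eps):=\inf\Bigl\{t\ge0 : \max_{x\in\Omega}\|\Pb_x(X^t\in\cdot)-\Pi\|_{\mathrm{TV}}\le\eps\Bigr\}.
\]

\subsection{Statement of Results}

\begin{mainthm}[Mixing Time]\label{thm:main}
Let $\alpha_c:=\frac13(5\sqrt{10}-13)$.
\begin{itemize}
\item \emph{Fast Mixing.} Let $\alpha<\alpha_c$ or $\alpha\ge1$, and let $C>1$. There is a $K_0$ such that, whenever $K\ge K_0$ and $\eps\in(0,1)$, we have $\tmix(\eps)\le C\log n$ for all large $n$.
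\item \emph{Slow Mixing.} Let $\alpha_c<\alpha<1$. There are $c>0$ and $K_0$ such that, whenever $K\ge K_0$ and $\eps\in(0,\frac12)$, we have $\tmix(\eps)\ge e^{cn}$ for all large $n$.
\end{itemize}
\end{mainthm}

This contains the main theorem of \cite{OT22}, which excludes $\alpha=1$ and has a constant $C$ depending on $\alpha$. As there, $C$, $c$ and $K_0$ do not depend on $K$, $n$ or $\eps$, and $n$ is taken large last. For $\alpha\ge1$ our proof gives $K_0=1$.

Theorem~\ref{thm:main} is the union of Theorems~\ref{thm:slow}, \ref{thm:low} and~\ref{thm:high}, and its proof occupies \S\S\ref{sec:prelim}--\ref{sec:fast}. The last two sections use the same method to recover the two companion theorems of \cite{OT22}. The corresponding models are defined in those sections.

\begin{mainthm}[Retries]\label{thm:retry}
With $\rho\ge1$ rerouting attempts, the conclusions of Theorem~\ref{thm:main} hold with $\alpha_c$ replaced by a (necessarily unique) number $\alpha_c(\rho)\in(0,1)$. This number is strictly decreasing in $\rho$.
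\end{mainthm}

\begin{mainthm}[Trunk Reservation]\label{thm:trunk}
Reserve a fixed number $\sigma\ge0$ of circuits on each link. Suppose either that $\alpha\ge1$, or that $\alpha<1$ and $\sigma\ge\log4/\log(1/\alpha)$. Then the fast mixing conclusion of Theorem~\ref{thm:main} holds. In the second case, for every $\eta>0$ and all large $K$, we also have $\Pi\{x:\varphi_x\le\eta\}\to1$ as $n\to\infty$.
\end{mainthm}

\subsection{Critical Threshold and Outline of Proof}

When a proportion $f$ of the links is full, circuits are taken at total rate $nK\,T(f)$, where
\begin{equation}\label{eq:T}
T(f):=(1-f)\beta(f)=\alpha\bigl(1+f\,(2(1-f)^2-1)\bigr).
\end{equation}
They are released at rate at most $nK$. The threshold $\alpha_c$ is the intensity at which $\max T=1$.

For $\alpha_c<\alpha<1$ there are two disjoint ranges of $f$ that sustain themselves. We confine the system to either one by squeezing it between two stationary systems of independent links.

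For the other values of $\alpha$, we find a metric that contracts under the natural coupling whenever the second system lies in a good set, \emph{whatever the state of the first}. We use this twice. First, the second system consists of independent links, so it is good by the law of large numbers. The contraction then shows that a sample from $\Pi$ is good as well. Next, the second system is a stationary copy of the chain, and the contraction gives the mixing bound.

\section{Previous Work and Comparison}

\subsection{Previous Work}

Gibbens, Hunt and Kelly \cite{GHK90} derived the limiting differential equation for alternative routing and observed that it can have several fixed points. Martirosyan and Robert \cite{MR20} located these fixed points rigorously for large capacity and obtained partial results on their stability. For the model on the complete graph, Brightwell and Luczak \cite{BL13} proved rapid mixing by a contractive coupling when the arrival rate is very small or very large. The closest work is \cite{OT22}, which contains the only earlier proof of the three-phase result that we know of.

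Our tools have well-known sources. Hayes and Vigoda \cite{HV06} introduced the idea of coupling with a stationary copy, so that contraction is needed only when one of the two states is typical. Coupling a mean-field system with independent particles is the standard route to propagation of chaos \cite{Sz91}. Thai \cite{Th15} does this uniformly in time for birth--death chains, under a global contraction hypothesis. Reweighting the metric of a birth--death chain to make it contract is a method of Chen; see \cite{CJ13} and the references there.

\subsection{Comparison with the Original Proof}

The fast mixing proof in \cite[\S5]{OT22} needs both systems to be typical. In each regime it therefore begins with a burn-in, built from a sequence of stochastic dominations and a mixing bound for product chains. It then applies a variable length path coupling theorem, with a separate stopping rule and case analysis for each regime. The one-sided drift inequalities of \S\ref{sec:fast} replace all of this, and they are the new ingredient here.

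Two things are taken from \cite{OT22}. One is the role of the blocking level $1-1/\sqrt2$ when arrivals are fast. The other is the idea of proving slow mixing by comparison with stationary independent links. Our \S\ref{sec:slow} only streamlines that argument, by treating both phases at once and working in continuous time.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and Erlang Links}

Fix $\Lambda$ such that $\beta$ is $\Lambda$-Lipschitz and $\alpha\le\beta\le\Lambda$ on $[0,1]$; we may take $\Lambda=2\alpha$. Abbreviate $\beta_x:=\beta(\varphi_x)$. For a function $h$ on $\{0,\dots,K\}$, put
\[
\av{h}_x:=\frac1n\sum_{j=1}^n h(x_j),\qquad \nabla h(k):=h(k+1)-h(k)\ \ (k<K),\qquad \nabla h(K):=0 .
\]
Let $\id(k):=k$ and $\chi(k):=\one{k=K}$, so that $\varphi_x=\av\chi_x$.

An \emph{Erlang link} of intensity $b>0$ is the chain on $\{0,\dots,K\}$ with generator
\[
Q_bh(k):=bK\,\nabla h(k)-k\,\nabla h(k-1),
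\]
the last term being $0$ when $k=0$. Its invariant law is $\pi_b(k)\propto(bK)^k/k!$, and we write $\pi_b(h)$ for the mean of $h$ under this law. Let $\Er(b)^n$ denote $n$ independent such links. We have $1/\pi_b(K)=\sum_{i=0}^K b^{-i}\prod_{l=0}^{i-1}(1-l/K)$, so monotone convergence gives
\begin{equation}\label{eq:p}
\pi_b(K)\to p(b):=\max\{1-1/b,0\}\qquad\text{as }K\to\infty .
\end{equation}

\subsection{Value of $\alpha_c$}

With $u=1-f$ we have $T(f)=\alpha(u+2u^2-2u^3)$. On $[0,1]$ the cubic is largest at $u=(2+\sqrt{10})/6$, where it equals $(13+5\sqrt{10})/27=1/\alpha_c$. Hence
\begin{equation}\label{eq:theta}
\theta:=\max_{[0,1]}T=T(f_*)=\alpha/\alpha_c,\qquad\text{where } f_*:=(4-\sqrt{10})/6\in(0,\tfrac12).
\end{equation}

\subsection{Coupling}

Each of our systems has a current \emph{intensity} in $[\alpha,\Lambda]$. It is $\beta_x$ for $\DAR_n(\alpha,K)$ in state $x$, and $b$ for $\Er(b)^n$. We drive all systems by the same independent Poisson clocks.
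\begin{itemize}
\item \emph{Arrivals.} Each link receives arrivals at rate $\Lambda K$, with independent marks uniform on $[0,\Lambda]$. A system adds the call if the link is not full and the mark is at most the system's intensity.
\item \emph{Departures.} Each link $j$ has rate-$1$ clocks labelled $1,\dots,K$. When clock $k$ rings, every system with load at least $k$ on link $j$ removes one call from it.
\end{itemize}

\begin{lem}\label{lem:order}
Let two coupled systems be in states $x$ and $y$ with $x_j\le y_j$. This inequality survives any departure. It survives any arrival if the intensity of the first system is at most that of the second.
\end{lem}

\begin{proof}
An event moves loads by at most $1$, all in the same direction, so only the case $x_j=y_j$ matters. In that case a departure treats both systems alike, and a call added by the first is added by the second.
\end{proof}

\section{Slow Mixing in the Middle Regime: $\alpha_c<\alpha<1$}\label{sec:slow}

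\begin{thm}\label{thm:slow}
The slow mixing conclusion of Theorem~\ref{thm:main} holds for $\alpha_c<\alpha<1$.
\end{thm}

Call a closed interval $I\subseteq[0,1]$ a \emph{trap} if $p(\min_I\beta)$ and $p(\max_I\beta)$ both lie in the interior of $I$ relative to $[0,1]$. This notion does not involve $K$ or $n$.

\begin{prop}\label{prop:trap}
Let $I$ be a trap. There are $\eta>0$ and $K_0$ such that, for all $K\ge K_0$ and all $n$, some initial law for $X\sim\DAR_n(\alpha,K)$ gives
\[
\Pb(\varphi_{X^t}\notin I)\le4(1+\Lambda Knt)\,e^{-2\eta^2n}\qquad\text{for all }t\ge0 .
\]
\end{prop}

\begin{proof}
Let $a:=\min_I\beta$ and $b:=\max_I\beta$. Choose $\eta$ so that $I$ contains every point of $[0,1]$ within $2\eta$ of $p(a)$ or $p(b)$. By \eqref{eq:p}, for large $K$ both $\pi_a(K)$ and $\pi_b(K)$ are within $\eta$ of their limits.

Couple $L\sim\Er(a)^n$ and $U\sim\Er(b)^n$. By Lemma~\ref{lem:order}, the finite chain $(L,U)$ cannot leave the set where $L\le U$ coordinatewise. Start it from an invariant law on that set, and put $X^0:=L^0$. Call $(L,U)$ \emph{bad} if $\varphi_L\notin I$ or $\varphi_U\notin I$. At each time $L\sim\pi_a^{\otimes n}$ and $U\sim\pi_b^{\otimes n}$. Hoeffding's inequality, $\Pb(|\mathrm{Bin}(n,q)-nq|\ge\eta n)\le2e^{-2\eta^2n}$, shows that the pair is bad with probability at most $4e^{-2\eta^2n}$.

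Suppose that $L\le X\le U$ and the pair is not bad. Then $\varphi_X\in I$, so $a\le\beta_X\le b$, and the next event preserves $L\le X\le U$. Thus $\varphi_{X^t}\notin I$ forces the pair to be bad either at time $t$ or just before one of the arrivals in $[0,t]$. Arrivals have total rate $\Lambda Kn$, so the expected number that find the pair bad is at most $\Lambda Knt\cdot4e^{-2\eta^2n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slow}]
As $\beta(0)=\alpha<1$, we can choose $\delta\in(0,f_*)$ with $\beta\le1$ on $[0,\delta]$. Then $p\circ\beta=0$ there, so $[0,\delta]$ is a trap. On $[f_*,\frac12]$ the function $\beta$ increases from $\beta(f_*)=\theta/(1-f_*)$ to $\frac32\alpha$. Since $\theta>1$, we have $f_*<p(\beta(f_*))\le p(\frac32\alpha)<\frac13$, so $[f_*,\frac12]$ is also a trap.

Take $\eta$ and $K_0$ that serve for both. The traps are disjoint, so one of them, $I$, has $\Pi\{x:\varphi_x\in I\}\le\frac12$. By Proposition~\ref{prop:trap}, for $K\ge K_0$ and all $t\le e^{\eta^2n}$,
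\[
\max_x\|\Pb_x(X^t\in\cdot)-\Pi\|_{\mathrm{TV}}\ge\tfrac12-4(1+\Lambda Kn)\,e^{-\eta^2n}.
\]
The right side tends to $\frac12$ as $n\to\infty$, so $c:=\eta^2$ works.
\end{proof}

\section{Fast Mixing in the Outer Regimes: $\alpha<\alpha_c$ or $\alpha\ge1$}\label{sec:fast}

\subsection{One-Sided Contraction Set-Up}\label{sec:setup}

For a function $h$ on $\{0,\dots,K\}$ and $x,y\in\Omega$, define
\[
d_h(x,y):=\frac1n\sum_{j=1}^n\bigl(h(x_j\vee y_j)-h(x_j\wedge y_j)\bigr).
\]
We usually omit the argument $(x,y)$. The map $h\mapsto d_h$ is linear, and $\nabla h\le\nabla h'$ implies $d_h\le d_{h'}$. For non-decreasing $h$ we have $d_h=\frac1n\sum_j|h(x_j)-h(y_j)|$. Put $d:=d_{\id}$ and $m:=d_\chi$. Then
\begin{equation}\label{eq:m}
|\varphi_x-\varphi_y|\le m\le d\qquad\text{and}\qquad|\beta_x-\beta_y|\le\Lambda m .
\end{equation}
Let $\cL_{a,b}$ be the generator of a coupled pair whose intensities are $a$ and $b$. For two copies of $\DAR_n(\alpha,K)$, the generator at $(x,y)$ is $\cL:=\cL_{\beta_x,\beta_y}$.

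\begin{lem}\label{lem:drift}
Let $h$ be non-decreasing. Then $\cL_{a,a}d_h=d_{Q_ah}$ and $|\cL_{a,b}d_h-\cL_{a,b'}d_h|\le K|b-b'|\av{\nabla h}_y$. In particular,
\begin{equation}\label{eq:drift}
\cL d_h\le d_{Q_{\beta_x}h}+K|\beta_x-\beta_y|\,\av{\nabla h}_y .
\end{equation}
\end{lem}

\begin{proof}
Let both intensities be $a$, and say $x_j\ge y_j$. By Lemma~\ref{lem:order}, the $j$th summand of $d_h$ is given by $h(x_j)-h(y_j)$ both before and after the next event. Its drift is therefore $Q_ah(x_j)-Q_ah(y_j)$.

Changing the second intensity from $b$ to $b'$ affects only arrivals with marks between $b$ and $b'$. These reach link $j$ at rate $K|b-b'|$. The two outcomes differ only in whether $y_j$ is raised, which alters $d_h$ by at most $\nabla h(y_j)/n$.
\end{proof}

Since $\nabla\id=1-\chi$ and $Q_a\id=aK(1-\chi)-\id$, the case $h=\id$ of \eqref{eq:drift} reads
\begin{equation}\label{eq:Ld}
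\cL d\le-d-K\beta_xm+K|\beta_x-\beta_y|(1-\varphi_y).
\end{equation}

Call $b$ a \emph{fixed point} if $b=\beta(\pi_b(K))$. One exists for every $K$, because $b\mapsto\beta(\pi_b(K))$ maps $[\alpha,\Lambda]$ continuously into itself. Both fast regimes will follow from the next criterion.

\begin{prop}\label{prop:crit}
Fix $K$, a fixed point $b$, a strictly increasing $h$, a function $w$ on $\{0,\dots,K\}$, and numbers $\gamma>0$ and $\eta>\pi_b(w)$. Let $G:=\{y\in\Omega:\av w_y\le\eta\}$. Suppose that, for every $n$,
\[
\cL d_h(x,y)\le-\gamma\,d_h(x,y)\qquad\text{for all }x\in\Omega\text{ and }y\in G .
\]
Then $\Pi(G)\to1$ as $n\to\infty$. Moreover, if $C>1/\gamma$ and $\eps\in(0,1)$, then $\tmix(\eps)\le C\log n$ for all large $n$.
\end{prop}

\begin{proof}
Below, $A$ denotes constants that do not depend on $n$, $t$ or the states. As $h$ is strictly increasing, $d\le Ad_h$; also $d_h\le A$. By \eqref{eq:m} and \eqref{eq:drift}, $\cL d_h\le Ad_h$ everywhere. Hence, for one such constant $A_0$,
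\begin{equation}\label{eq:global}
\cL d_h\le\bigl(-\gamma+A_0\one{y\notin G}\bigr)d_h\qquad\text{on }\Omega^2 .
\end{equation}

\emph{Step 1: the equilibrium is good.} Couple $\DAR_n(\alpha,K)$ with $\Er(b)^n$, and draw $(Y,Z)$ from an invariant law of the pair. Then $Y\sim\Pi$ and $Z\sim\pi_b^{\otimes n}$. Invariance, Lemma~\ref{lem:drift} and \eqref{eq:global} give
\begin{align*}
0=\Ex\,\cL_{\beta_Y,b}\,d_h(Y,Z)
&\le\Ex\,\cL d_h(Y,Z)+A\,\Ex|\beta_Z-b|\\
&\le-\gamma\,\Ex\,d_h(Y,Z)+A\,\Pb(Z\notin G)+A\,\Ex|\beta_Z-b| .
\end{align*}
By the weak law of large numbers, $\av w_Z\to\pi_b(w)<\eta$ and $\beta_Z\to\beta(\pi_b(K))=b$ in probability. So the last two terms tend to $0$, and hence so does $\Ex\,d_h(Y,Z)$. As $|\av w_Y-\av w_Z|\le Ad_h(Y,Z)$, we get $\av w_Y\to\pi_b(w)$ in probability. Thus $\Pi(G)\to1$.

\emph{Step 2: coalescence.} Couple two copies $X,Y$ of $\DAR_n(\alpha,K)$ with $X^0=x$ and $Y^0\sim\Pi$. Let $S_t:=A_0\int_0^t\one{Y^s\notin G}\,ds$, which has mean $A_0t\,\Pi(G^c)$. By \eqref{eq:global}, the process $e^{\gamma t-S_t}d_h(X^t,Y^t)$ has non-positive drift, so its mean is at most $A$. Distinct states have $d_h\ge1/(An)$. Two uses of Markov's inequality now give, for any $\delta>0$,
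\[
\Pb(X^t\ne Y^t)\le\Pb(S_t>\delta t)+\Pb(X^t\ne Y^t,\ S_t\le\delta t)
\le\frac{A_0\,\Pi(G^c)}{\delta}+An\,e^{-(\gamma-\delta)t}.
\]
Take $t:=C\log n$ and fix $\delta$ with $(\gamma-\delta)C>1$. The right side tends to $0$, uniformly in $x$, and it bounds $\|\Pb_x(X^t\in\cdot)-\Pi\|_{\mathrm{TV}}$.
\end{proof}

\subsection{Slow Arrivals: $\alpha<\alpha_c$}\label{sec:low}

\begin{thm}\label{thm:low}
The fast mixing conclusion of Theorem~\ref{thm:main} holds for $\alpha<\alpha_c$.
\end{thm}

Here $\theta<1$. Discrepancies between two systems multiply only at full links, so we give extra weight to loads near $K$. Fix $r\in(\sqrt\theta,1)$ and set
\[
g(k):=r^{K-k},\qquad D:=d_g,\qquad\delta:=\tfrac12(r^2-\theta),\qquad\kappa:=K(1-r)/r,\qquad\zeta:=Kr^{(1-r)K}.
\]
Then $\delta>0$ is a constant, while $\kappa\to\infty$ and $\zeta\to0$ as $K\to\infty$.

\begin{lem}\label{lem:low}
There is an $R>0$, independent of $K$ and $n$, such that for all $x,y\in\Omega$ and every fixed point $b$,
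\[
\textup{(a)}\ \ \cL d\le-d+R\kappa D,\qquad
\textup{(b)}\ \ \cL D\le\kappa\bigl(R\av g_y-2\delta\bigr)D+\zeta d,\qquad
\textup{(c)}\ \ 2\delta\kappa\,\pi_b(g)\le\zeta .
\]
\end{lem}

\begin{proof}
Take $R:=2\Lambda/(1-r)^2$. As $\nabla g\ge(1-r)\nabla\chi$, we have $m\le D/(1-r)$, and so $|\beta_x-\beta_y|\le\Lambda D/(1-r)$. Now (a) follows from \eqref{eq:Ld}.

Since $K\nabla g=\kappa(g-\chi)$ and $\nabla g(k-1)=(1-r)g(k)$, we have
\begin{equation}\label{eq:Qg}
Q_ag=\kappa\bigl(a(g-\chi)-r^2g\bigr)+\omega,\qquad\text{where }\omega(k):=(1-r)(rK-k)g(k).
\end{equation}
Here $\omega\le\zeta$, because $\omega(k)\le0$ for $k\ge rK$ and $g(k)\le r^{(1-r)K}$ for $k<rK$. It follows that $\nabla\omega(k-1)=(1-r)(\omega(k)-g(k-1))\le\zeta$, and so $d_\omega\le\zeta d$. Thus \eqref{eq:drift} gives
\[
\cL D\le\kappa\bigl(\beta_x(D-m)-r^2D+|\beta_x-\beta_y|\av g_y\bigr)+\zeta d .
\]
Using $D\le1$, then $m\ge\varphi_x-\varphi_y$, and then $T\le\theta$ and $\varphi_y\le\av g_y$, we find
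\[
\beta_x(D-m)\le\beta_x(1-m)D\le\beta_x(1-\varphi_x+\varphi_y)D\le\bigl(\theta+\Lambda\av g_y\bigr)D .
\]
Together with the bound on $|\beta_x-\beta_y|$, this proves (b).

Finally, let $B:=\pi_b(K)$. As $\pi_b(g)\le1$ and $b(1-B)=T(B)\le\theta$, we have $b(\pi_b(g)-B)\le\theta\,\pi_b(g)$. Averaging \eqref{eq:Qg} gives $0=\pi_b(Q_bg)\le\kappa(\theta-r^2)\pi_b(g)+\zeta$, which is (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Fix $\eta\in(0,\delta/R]$. Let $M:=2R/\delta$ and $h:=\id+Mg$, so that $d_h=d+MD$. If $\av g_y\le\eta$, then (a) and (b) give, for every $x$,
\[
\cL d_h\le-(1-M\zeta)d-R\kappa D .
\]
Take $K$ so large that $R\kappa\ge M$, that $\gamma:=1-M\zeta>1/C$, and that $\pi_b(g)<\eta$, which is possible by (c). Then $\cL d_h\le-\gamma d_h$ for such $y$, and Proposition~\ref{prop:crit} applies with $w:=g$.
\end{proof}

\subsection{Fast Arrivals: $\alpha\ge1$}\label{sec:high}

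\begin{thm}\label{thm:high}
The fast mixing conclusion of Theorem~\ref{thm:main} holds for $\alpha\ge1$, with $K_0=1$.
\end{thm}

\begin{proof}
We apply Proposition~\ref{prop:crit} with $h:=\id$, $w:=1-\chi$, $\eta:=1/\sqrt2$ and $\gamma:=1$.

Let $b$ be a fixed point and $B:=\pi_b(K)$. From $\pi_b(Q_b\id)=0$ we get
\begin{equation}\label{eq:flow}
T(B)=b(1-B)=\pi_b(\id)/K<1\le\alpha .
\end{equation}
By \eqref{eq:T} this forces $2(1-B)^2<1$, that is, $\pi_b(w)<\eta$.

Now suppose that $u:=1-\varphi_y\le1/\sqrt2$. We have $\beta_x-\beta_y=2\alpha(\varphi_x-\varphi_y)(u-\varphi_x)$ and $|u-\varphi_x|\le\max\{u,1-u\}$. Hence, for every $x$,
\[
|\beta_x-\beta_y|\,u\le\alpha m\max\{2u^2,\,2u(1-u)\}\le\alpha m\le\beta_xm .
\]
So \eqref{eq:Ld} gives $\cL d\le-d$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Extension to Retries}

The model with $\rho$ attempts \cite[\S6]{OT22} differs only in the function $\beta$. With $q(f):=(1-(1-f)^2)^\rho$, it is the polynomial
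\[
\beta(f):=\alpha\Bigl(1+\frac{2f(1-q(f))}{1-f}\Bigr),\qquad\text{so that}\qquad T(f)=\alpha\bigl(1+f(1-2q(f))\bigr).
\]
We adjust $\Lambda$ accordingly, and define $\alpha_c(\rho)$ by $\theta:=\max T=\alpha/\alpha_c(\rho)$. Proposition~\ref{prop:trap}, \S\ref{sec:setup} and \S\ref{sec:low} did not use the formula for $\beta$, so they remain valid. We also note that
\begin{equation}\label{eq:mono}
\frac{\beta(f)}{1-f}=\frac{\alpha}{1-f}+2\alpha f\sum_{i=0}^{\rho-1}\bigl(1-(1-f)^2\bigr)^i\quad\text{is strictly increasing on }[0,1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:retry}]
We have $T(0)=\alpha$, $T(1)=0$ and $T(f)>\alpha$ for small $f>0$. So $\alpha_c(\rho)\in(0,1)$, and $T$ is maximised inside $(0,1)$. There $q$ is strictly decreasing in $\rho$, and hence so is $\alpha_c(\rho)$. The case $\alpha<\alpha_c(\rho)$ is \S\ref{sec:low}.

\emph{Case $\alpha_c(\rho)<\alpha<1$.} As in \S\ref{sec:slow}, $[0,\delta]$ is a trap for all small $\delta$, and it suffices to find a trap not containing $0$. Pick $s\in(0,1)$ with $T(s)>1$. Let
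\[
\bar\beta(f):=\max_{[s,f]}\beta\qquad\text{and}\qquad s_1:=\inf\{f\in[s,1]:(1-f)\bar\beta(f)<1\}\in(s,1).
\]
We claim that $\beta(f)>1/(1-s)$ for $f\in[s,s_1]$. Choose $v\in[s,f]$ with $\beta(v)=\bar\beta(f)$. If $v=f$, then $\beta(f)\ge\beta(s)>1/(1-s)$. If $v<f$, then \eqref{eq:mono} gives $\beta(f)>(1-f)\bar\beta(f)/(1-v)\ge1/(1-s)$. By continuity the claim extends to $[s,s_2]$ for some $s_2>s_1$ with $(1-s_2)\bar\beta(s_2)<1$. On this interval $s<p\circ\beta<s_2$, so it is a trap.

\emph{Case $\alpha\ge1$.} The function $q$ increases strictly from $0$ to $1$; define $f_0$ by $q(f_0)=\frac12$. Now \eqref{eq:flow} forces $B>f_0$. We apply Proposition~\ref{prop:crit} as in \S\ref{sec:high}, but with $\eta:=1-f_0$. It remains to show that $\cL d\le-d$ when $\varphi_y\ge f_0$. Since $\cL d$ is symmetric in $x$ and $y$, we may assume that $f:=\varphi_x\le f':=\varphi_y$, still with $f'\ge f_0$. By \eqref{eq:Ld}, it is enough that
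\[
|\beta(f)-\beta(f')|(1-f')\le\beta(f)(f'-f).
\]
This is clear if $f'=1$, so let $f'<1$. If $\beta(f')\ge\beta(f)$, it says that $T(f')\le T(f)$. That holds because $f'(1-2q(f'))\le f(1-2q(f'))\le f(1-2q(f))$. Otherwise it follows from $\beta(f)-\beta(f')\le\beta(f)(f'-f)/(1-f)$, which is a consequence of \eqref{eq:mono}.
\end{proof}

\section{Extension to Trunk Reservation}

Let $K>\sigma$, $\psi(k):=\one{k<K-\sigma}$ and $u_x:=\av\psi_x$. In the model of \cite[\S7]{OT22}, a link with load $k<K$ gains calls at rate $K(\alpha+(\beta_x-\alpha)\psi(k))$, where now $\beta_x:=\alpha(1+2\varphi_xu_x)$. Departures are unchanged.

Take $\Lambda:=3\alpha$. In the coupling, a system of intensity $a$ now adds a call to a link with load $k<K$ when the mark is at most $\alpha+(a-\alpha)\psi(k)$. The single-link generator becomes
\[
Q_ah(k):=K\bigl(\alpha+(a-\alpha)\psi(k)\bigr)\nabla h(k)-k\,\nabla h(k-1),
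\]
and $\pi_a$ and $\Er(a)^n$ now refer to this link. A fixed point is a solution of $b=\alpha(1+2BV)$, where $B:=\pi_b(\chi)$ and $V:=\pi_b(\psi)$. One exists by continuity, as before. With $m':=d_{1-\psi}\ge|u_x-u_y|$, we have
\begin{equation}\label{eq:trlip}
|\beta_x-\beta_y|\le2\alpha(\varphi_xm'+u_ym)\le4\alpha d .
\end{equation}
Lemmas~\ref{lem:order} and~\ref{lem:drift} hold with the same proofs. In the latter, $\av{\nabla h}_y$ improves to $\av{\psi\nabla h}_y$, since the intensity matters only where $\psi=1$. The proof of Proposition~\ref{prop:crit} is also unchanged, with \eqref{eq:trlip} in place of \eqref{eq:m}. In place of \eqref{eq:Ld} we get
\begin{equation}\label{eq:trLd}
\cL d\le-d-\alpha K(m+2\varphi_xu_xm')+K|\beta_x-\beta_y|\,u_y .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:trunk}]
\emph{Case $\alpha\ge1$.} Apply Proposition~\ref{prop:crit} with $h:=\id$, $w:=\psi$, $\eta:=1/\sqrt2$ and $\gamma:=1$. From $\pi_b(Q_b\id)=0$ we get $\alpha(1-B+2BV^2)<1$, so $V<\eta$. Now let $u_y\le\eta$; by symmetry we may also assume that $u_y\le u_x$. Then \eqref{eq:trlip} gives $|\beta_x-\beta_y|u_y\le\alpha(2\varphi_xu_xm'+m)$, and \eqref{eq:trLd} gives $\cL d\le-d$.

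\emph{Case $\alpha<1$.} The hypothesis says that $\alpha^{\sigma/2}\le\frac12$, so there is an $r\in(\sqrt\alpha,1)$ with $r^{\sigma+1}\le\frac12$. Use the notation of \S\ref{sec:low} with this $r$ and with $\theta:=\alpha$. We check that Lemma~\ref{lem:low} holds, with $R$ now depending on $\sigma$ as well.

Both $m$ and $m'$ are at most $D/((1-r)r^\sigma)$, so $|\beta_x-\beta_y|\le4D/((1-r)r^\sigma)$. With \eqref{eq:trLd}, this gives (a). In place of \eqref{eq:Qg} we have
\[
Q_ag=\kappa\bigl(\alpha(g-\chi)+(a-\alpha)\psi g-r^2g\bigr)+\omega .
\]
Since $0\le\psi g\le\frac12$ and $\nabla(\psi g)\le\nabla g$, we have $d_{\psi g}\le\min\{\frac12,D\}$. Also $0\le\beta_x-\alpha\le2\alpha\varphi_x\le2\alpha(m+\av g_y)$. Therefore
\[
\alpha(D-m)+(\beta_x-\alpha)d_{\psi g}\le\bigl(\alpha+2\av g_y\bigr)D ,
\]
and (b) follows from \eqref{eq:drift} as before. Similarly $(b-\alpha)\pi_b(\psi g)\le\alpha B$, so $0=\pi_b(Q_bg)\le\kappa(\alpha-r^2)\pi_b(g)+\zeta$, which is (c).

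The proof of Theorem~\ref{thm:low} now gives fast mixing. In that proof $\eta$ may be as small as we like, and Proposition~\ref{prop:crit} gives $\Pi\{x:\av g_x\le\eta\}\to1$. The last claim follows because $\varphi_x\le\av g_x$.
\end{proof}

\end{document}
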